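\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\nbhd}{\mathcal{N}}
\newcommand{\bdry}{\partial}
\newcommand{\cut}{\backslash}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\MN}{\mathcal{MN}}

\title{The Morse-Novikov number of knots under satellite operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Morse-Novikov number of a satellite knot in $S^3$, of any winding number, is at least the larger of those of its companion and its pattern knot, and this bound is optimal. We prove this with several companions at once, and deduce that every fibered pattern acts additively on Morse-Novikov numbers.
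\end{abstract}

\maketitle

\section{Introduction}

The {\em Morse-Novikov number} $\MN(K)$ of a knot $K\subset S^3$ with exterior $E(K)$ is the least number of critical points of a Morse map $E(K)\to S^1$ that fibers the boundary torus by longitudes \cite{PRW}. Answering a question of Boileau and Weber, and building on work of Manjarrez-Guti\'errez \cite{MG}, Baker proved that $\MN(K_1\#K_2)=\MN(K_1)+\MN(K_2)$ and that cabling preserves $\MN$ \cite[Theorems 1.1 and 1.3]{Baker}. The substance of each statement is a lower bound for the Morse-Novikov number of a particular satellite in terms of its companions. We prove such a bound for all satellites.

A {\em pattern} $P$ is a link $k\cup c_1\cup\dots\cup c_n$ in $S^3$ in which $k$ is a knot, the {\em pattern knot}, and the $c_i$ form an unlink. Given knots $K_1,\dots,K_n$, replace each $\nbhd(c_i)$ by $E(K_i)$, matching the longitude and meridian of $c_i$ with the meridian and longitude of $K_i$. The result is again $S^3$, and $k$ becomes the {\em satellite} $P(K_1,\dots,K_n)$. The {\em winding numbers} of $P$ are $w_i=\operatorname{lk}(k,c_i)$. We say $P$ has {\em non-zero wrapping numbers} if no $c_i$ bounds a disk in $S^3-k$. For $n=1$ this is the usual requirement, in the definition of a satellite, that $k$ not lie in a ball in the solid torus $E(c_1)$.

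\begin{theorem}\label{thm:main}
Let $P$ be a pattern with non-zero wrapping numbers and pattern knot $k$. Then for all knots $K_1,\dots,K_n$,
\[\MN(P(K_1,\dots,K_n))\geq \max\Big\{\MN(k),\ \sum_{i=1}^n\MN(K_i)\Big\}.\]
In particular, the Morse-Novikov number of any satellite knot is at least that of its companion.
\end{theorem}

No condition is placed on the winding numbers. When they are all non-zero, the pattern has a Morse-Novikov number $\MN(P)$ of its own, see Definition~\ref{def:morse}. For $n=1$ this is the Morse-theoretic form of the handle number $h(P)$ of \cite[\S4]{Baker}. The pattern is {\em fibered} if $\MN(P)=0$.

\begin{theorem}\label{thm:winding}
Let $P$ be a pattern with non-zero winding numbers, and let $K_1,\dots,K_n$ be non-trivial knots. Then
\[\max\Big\{\MN(P),\ \sum_{i=1}^n\MN(K_i)\Big\}\ \leq\ \MN(P(K_1,\dots,K_n))\ \leq\ \MN(P)+\sum_{i=1}^n\MN(K_i).\]
\end{theorem}

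The new part is the lower bound. For $n=1$ the upper bound is \cite[Lemma 4.2]{Baker}. Baker asks whether it is always an equality, expecting that it is not \cite[Question 4]{Baker}. By Theorem~\ref{thm:winding} it is never off by more than a factor of two, and it is exact in the following cases.

\begin{corollary}\label{cor:fibered}
In Theorem~\ref{thm:winding}, if $P$ is fibered then $\MN(P(K_1,\dots,K_n))=\sum_i\MN(K_i)$. If every $K_i$ is fibered then $\MN(P(K_1,\dots,K_n))=\MN(P)$. \qed
\end{corollary}

An unknot with two of its meridians is a fibered pattern, and so is a cable pattern. Thus both of Baker's theorems are special cases of Corollary~\ref{cor:fibered}.

Finally, no function of $\MN(k)$ and $\MN(K)$ gives a better lower bound for $\MN(P(K))$ than Theorem~\ref{thm:main} does. Recall that Morse-Novikov numbers of knots are even.

\begin{theorem}\label{thm:sharp}
For all even integers $a,b\geq0$ there are a pattern $P=k\cup c$ with non-zero wrapping number and a non-trivial knot $K$ such that
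\[\MN(k)=a,\qquad \MN(K)=b,\qquad \MN(P(K))=\max\{a,b\}.\]
\end{theorem}

Baker's proofs cut a thin decomposition of the knot exterior along an essential annulus, which a general satellite does not have. We start from the same decomposition and cut along tori. The closest precedents for doing so concern the tunnel number $t$. Scharlemann and Schultens proved $t(P(K))\geq\frac13(t(k)+t(K))$ \cite[Theorem 7.8]{SS}, Schirmer proved $t(K_1\#K_2)\geq\max\{t(K_1),t(K_2)\}$ \cite{Schirmer}, and Li proved $t(P(K))\geq t(k)$ \cite{Li}. From Schirmer and Li we take the plan of replacing one side of a torus by a standard piece that is no more complicated, though we build that piece differently. For winding number zero we also use the perturbation with which Pajitnov proved $\MN\leq 2t$ \cite{Pajitnov}. For other recent work on these invariants see \cite{BMG,BMG-guts,CEP}; in particular, \cite{BMG-guts} computes them for many twisted Whitehead doubles of torus knots.

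\subsection{Proof sketches}
Here is an outline of the companion bound in Theorem~\ref{thm:main}. The complete proofs of Theorems~\ref{thm:main} and \ref{thm:winding} are in \S\ref{sec:proofs}, and that of Theorem~\ref{thm:sharp} is in \S\ref{sec:examples}.

Write the exterior of the satellite as the union of the pattern exterior $X$ and the $E(K_i)$. We count critical points by the handle index $j$, in which local extrema count negatively. In \S\ref{sec:prelim} we find a Morse map $f$ with $j(f)=\MN(P(K_1,\dots,K_n))$ whose level curves on each torus $\bdry E(K_i)$ are essential. The torus may still {\em fold} along circles of maxima and minima.

If these level curves are not longitudes of $K_i$, then a perturbation removes the folds and shows that $\MN(K_i)\leq j(E(K_i))$. If they are longitudes, then we remove the folds by attaching a collar to $E(K_i)$, and this collar may need critical points. The main point, proved in \S\ref{sec:straighten}, is that all the collars together can be made to have index at most $j(X)$. We construct them by induction along the Reeb graph of $f|_X$, and Euler characteristics of level surfaces show that $X$ contains enough critical points to pay for each step. This count can fail only in the presence of certain planar level surfaces, which the wrapping condition excludes.

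For the pattern bounds the two sides exchange roles, and the planar surfaces are excluded by Gabai's Property R theorem.

\subsection{Questions}
For $n\geq2$ the tori $\bdry E(K_i)$ can be incompressible in the exterior of the satellite although the wrapping numbers vanish. The Borromean rings give such a pattern. Our proof of the companion bound does not cover this case, though the case $n=1$ still gives the lower bound $\max_i\MN(K_i)$.

\begin{question}
Is $\MN(P(K_1,\dots,K_n))\geq\sum_i\MN(K_i)$ whenever all the tori $\bdry E(K_i)$ are incompressible?
\end{question}

The patterns we use for Theorem~\ref{thm:sharp} have winding number zero unless $a=b=0$.

\begin{question}
Is the lower bound of Theorem~\ref{thm:winding} attained for all prescribed even values of $\MN(P)$ and $\MN(K)$?
\end{question}

\section{Morse maps and folded tori}\label{sec:prelim}

All manifolds are compact and orientable, and $S^1=\R/\Z$. Words such as height, above, and below refer to local lifts to $\R$ of a map to $S^1$. For compression bodies and generalized Heegaard splittings we follow \cite[\S2]{Baker}; in particular, compression bodies may have vertical boundary.

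\subsection{Morse maps and the handle index}

\begin{definition}[{\em Morse maps}]\label{def:morse}
Let $M$ be a $3$--manifold whose boundary is a non-empty union of tori. A {\em Morse map} is a smooth map $f\colon M\to S^1$ such that the zeros of $df$ are non-degenerate and lie in the interior of $M$. It is {\em regular} if $f|_{\bdry M}$ is a submersion. For $Y\subset M$, let $m_i(Y)$ be the number of critical points of index $i$ in $Y$, and set
\[j_1(Y)=m_1(Y)-m_0(Y),\qquad j_2(Y)=m_2(Y)-m_3(Y),\qquad j(Y)=j_1(Y)+j_2(Y).\]
The {\em handle index} of $f$ is $j(f)=j(M)$.

If $P$ is a pattern with non-zero winding numbers, then $\MN(P)$ is the least number of critical points of a regular Morse map on the exterior of the link $P$ that represents the class $\operatorname{lk}(\,\cdot\,,k)$.
\end{definition}

\begin{remark}[{\em Gluing}]\label{rem:glue}
Suppose Morse maps on the two sides of a torus $T$ agree on $T$. Suppose also that at every critical point of their restriction to $T$, their derivatives in a fixed normal direction have the same sign. Then some vector field near $T$ increases both maps, so their union can be smoothed without creating critical points. The same holds for functions on surfaces glued along a circle. All our gluings are of this kind.
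\end{remark}

\begin{lemma}\label{lem:extrema}
A regular Morse map $f$ on a connected manifold $M$ is homotopic to a regular Morse map with exactly $j(f)$ critical points. If $M=E(K)$, then $\MN(K)\leq j(f)$.
\end{lemma}

\begin{proof}
This is the usual cancellation of local extrema. Make the critical values distinct, and choose a generic gradient-like field tangent to $\bdry M$. Lift to the connected infinite cyclic cover determined by $f$, where $f$ becomes a proper function onto $\R$.

Suppose there is a local minimum. As the level rises, the component of the sublevel set containing it must eventually merge with another one. So some point of index $1$ has a descending arc with exactly one end at this minimum. The other half of the arc goes to $-\infty$ or to a different minimum. In either case one half of the arc ends at a minimum $p$ and the other descends below the level of $p$. Truncate the latter half just below that level. The resulting arc embeds in $M$, and the two critical points can be cancelled in an arbitrarily small neighborhood of it \cite{Laudenbach}. This preserves $j$. Repeating it for $f$ and for $-f$ removes all local extrema.

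If $M=E(K)$, then $f$ represents a non-zero multiple of a generator of $H^1(M)$. Lifting $f$ through a finite covering $S^1\to S^1$ gives a map with the same critical points that fibers $\bdry M$ by longitudes.
\end{proof}

\subsection{Folded tori}

\begin{definition}[{\em Folds}]
A torus $T\subset M$ is {\em folded} with respect to a Morse map $f$ if it contains no critical point of $f$ and has a product structure $T=S^1\times C$ in which $f(s,x)=u(x)$ for a Morse function $u\colon C\to S^1$ on the circle $C$. We call $u$ the {\em profile} of $T$, and the isotopy class of $S^1\times\{x\}$ its {\em slope}. The critical points of $u$, and the circles over them, are the {\em folds}. There may be none.

Let $X$ be a side of $T$. A fold is {\em convex for $X$} if it consists of local extrema of $f|_X$, and {\em concave for $X$} otherwise. Since the normal derivative of $f$ does not vanish along a fold, each fold of an interior torus is convex for exactly one of its sides.
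\end{definition}

The next lemma adapts the perturbation argument of \cite{Pajitnov}.

\begin{lemma}\label{lem:perturb}
Let $f$ be a Morse map on $E(K)$. Suppose that either $f$ is constant on $\bdry E(K)$, or $\bdry E(K)$ is folded and its slope is not the longitude. Then $\MN(K)\leq j(f)$.
\end{lemma}

\begin{proof}
In both cases $\bdry E(K)=S^1\times C$, where $f$ is constant on each circle $S^1\times\{x\}$ and these circles are non-zero in $H_1(E(K))\cong\Z$. Hence $f$ lifts to $\tilde f\colon E(K)\to\R$. Choose $\theta\colon E(K)\to S^1$ generating $H^1(E(K))$ and having non-vanishing derivative along these circles. For large $N$, the critical points of $\theta+N\tilde f$ are non-degenerate and correspond to those of $f$, with the same indices. This map is regular, so Lemma~\ref{lem:extrema} applies.
\end{proof}

\subsection{Folding incompressible tori}
We need the following result, which is assembled in the proof of \cite[Theorem 1.1]{Baker} from Lemmas 1.2, 2.2, and 2.4 and Proposition 2.3 of that paper.

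\begin{theorem}[Baker]\label{thm:thin}
The exterior $M$ of a knot $K$ has a generalized Heegaard splitting $(M,\calR,\calS)$, obtained by iterated weak reduction from a circular Heegaard splitting along a Seifert surface $R\subset\calR$, such that $\calR$ is incompressible, $\calS$ gives a strongly irreducible splitting of each component of $M\cut\calR$, and the handle indices of the compression bodies sum to $\MN(K)$. \qed
\end{theorem}

Here the handle index of a compression body is the number of $1$--handles minus the number of $0$--handles in any construction of it from its negative boundary.

The next two lemmas are versions of familiar facts, cf.\ \cite{Schultens,SS}. We prove them in the form we need.

\begin{lemma}\label{lem:essential}
With $(M,\calR,\calS)$ as in Theorem~\ref{thm:thin}, a union $\calT$ of disjoint incompressible tori in the interior of $M$ can be isotoped so that every curve of $\calT\cap(\calR\cup\calS)$ is essential in $\calT$.
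\end{lemma}

\begin{proof}
Since $M$ is irreducible and $\calR$ is incompressible, we may arrange this for $\calT\cap\calR$. Let $Y$ be a component of $M\cut\calR$ with Heegaard surface $S$, and let $Q=\calT\cap Y$. Sweep out $Y$ by copies $S_t$ of $S$, $0<t<1$, running from a spine of the lower compression body to a spine of the upper one, in general position with $Q$. Call a regular value $t$ {\em low} (respectively {\em high}) if a curve of $S_t\cap Q$ bounds a compressing disk for $S_t$ below (respectively above) $S_t$.

The curves of intersection just before and just after a single tangency can be made disjoint in $S$; at a saddle they are boundary curves of a regular neighborhood of the singular intersection. So by strong irreducibility no value is both low and high, and no interval of low values is adjacent to an interval of high values. For $t$ near $0$, each curve of $S_t\cap Q$ either is parallel in $Q$ to a curve of $\bdry Q$, and so is essential in $M$, or bounds a small disk below $S_t$. If such a $t$ were high it would also be low, so it is not high. Likewise values near $1$ are not low. Hence some regular value $t$ is neither low nor high.

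Suppose a curve of $S_t\cap Q$ is inessential in $Q$ but essential in $S_t$, and take one innermost in $Q$. The interior of the disk it bounds in $Q$ meets $S_t$ in curves inessential in $S_t$, so disk swaps turn this disk into a compressing disk for $S_t$. This contradicts the choice of $t$. Thus the curves inessential in $Q$ are inessential in $S_t$, and the converse holds as $\calT$ is incompressible. Since $Y$ is irreducible, an isotopy in the interior of $Y$ removes these curves.
\end{proof}

\begin{lemma}\label{lem:body}
Let $W$ be a disjoint union of compression bodies and balls. Let $Q\subset W$ be a union of disjoint, properly embedded, incompressible annuli and tori with $\bdry Q\subset\bdry_+W\cup\bdry_-W$. Then there is a Morse function $g\colon W\to[0,1]$ such that
\begin{itemize}
\item $\bdry_-W=g^{-1}(0)$ and $\bdry_+W=g^{-1}(1)$ are regular levels, and $g$ is a submersion on the vertical boundary,
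\item all critical points have index $0$ or $1$ and miss $Q$, and
\item each component of $Q$ is the product of a circle and a $1$--manifold, and $g$ restricts to a Morse function of the second coordinate.
\end{itemize}
\end{lemma}

\begin{proof}
We induct on the number of components of $Q$, using two observations.
\begin{enumerate}[(i)]
\item If $W$ is obtained from $W'\supset Q$ by attaching $1$--handles along $\bdry_+W'-Q$, then the lemma for $(W',Q)$ implies it for $(W,Q)$. Place the new handles on top and extend $Q$ vertically.
\item If an annulus $A\subset Q$ is parallel into $\bdry_\pm W$ through a solid torus missing $Q-A$, then the lemma for $(W,Q-A)$ implies it for $(W,Q)$. Push $A$ into a thin collar of $\bdry_\pm W$, where it can be given a single circle of extrema.
\end{enumerate}

Among systems of disks cutting $W$ into $\bdry_-W\times I$ and balls, choose $\Delta$ to meet $Q$ minimally. Innermost disk and outermost arc surgeries show that $\Delta\cap Q$ consists of arcs essential in $Q$.

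If $\Delta\cap Q=\emptyset$, then by (i) we may assume $W$ consists of balls and a product. The balls miss $Q$. By \cite[\S3]{Waldhausen}, either $Q$ contains an annulus parallel into $\bdry_\pm W$, or $Q$ may be taken to consist of vertical annuli and level tori. In the first case apply (ii) to an innermost such annulus. In the second, use the projection to $I$, having tilted each torus so that it has two folds.

Otherwise an outermost arc in $\Delta$ gives a $\bdry$--compressing disk $D$ for an annulus $A\subset Q$, with interior disjoint from $Q$. The frontier of $\nbhd(A\cup D)$ consists of a copy of $A$ and a disk disjoint from $Q$. Cutting $W$ along this disk gives a union $W'$ of compression bodies and balls in which $A$ is as in (ii). Now apply the inductive hypothesis, (ii), and (i).
\end{proof}

\begin{proposition}\label{prop:folded}
Let $\calT$ be a union of disjoint incompressible tori in the interior of a knot exterior $E(K)$. Then $E(K)$ has a regular Morse map $f$, dual to a Seifert surface, such that $j(f)=\MN(K)$ and every torus of $\calT$ is folded.
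\end{proposition}

\begin{proof}
Take the splitting of Theorem~\ref{thm:thin} and position $\calT$ by Lemma~\ref{lem:essential}. Apply Lemma~\ref{lem:body} to each compression body, reversing the function on those that lie above their thick surface. This gives a function on each component of $E(K)\cut\calR$. As the splitting comes from weak reductions, these components can be ordered so that each component of $\calR-R$ leads upward from an earlier one to a later one. Rescale the functions to have disjoint ranges in $(0,1)$, in this order, and interpolate monotonically across collars of the thin surfaces, passing through $0\in\R/\Z$ at $R$. The handle index of the resulting map is the sum of those of the compression bodies.
\end{proof}

\section{Straightening folded tori}\label{sec:straighten}

\subsection{Marked profiles}
We describe a collar that removes the folds of a torus by a sequence of moves on its profile.

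\begin{definition}[{\em Moves and cost}]
A {\em marked profile} is a Morse function $u\colon C\to S^1$ on a circle with some of its folds marked. We allow the following moves.
\begin{itemize}
\item {\em Mark} a fold.
\item {\em Unmark} a fold.
\item {\em Raise} $I$, where $I$ is either $C$ or an open arc whose ends are not folds, and the marked folds in $I$ are exactly the minima. This replaces $u$ by a Morse function $u+v$, where $v\colon C\to\R$ is positive on $I$ and zero elsewhere. Again the marked folds in $I$ are exactly the minima.
\item {\em Lower} $I$. This is the previous move upside down.
\end{itemize}
When $I=C$ we also allow the result to be an affine map, possibly constant. A sequence of moves ending in an affine map {\em straightens} the profile. The {\em cost} of a sequence is the number of times a fold is unmarked.
\end{definition}

\begin{lemma}\label{lem:collar}
Suppose a sequence of moves of cost $s$ takes $u$ to $u'$. Then $Z=S^1\times C\times[0,1]$ has a Morse map of handle index $2s$ which is given by $u$ on $S^1\times C\times\{0\}$ and by $u'$ on $S^1\times C\times\{1\}$. The folds of $u$ that are convex for $Z$ are exactly the marked ones. If $u'$ is a marked profile, its folds that are concave for $Z$ are exactly the marked ones.
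\end{lemma}

\begin{proof}
We first construct $g(x,y)=u_y(x)$ on $C\times[0,1]$ from a homotopy $u_y$. At the start and end of each move we require that, as $y$ increases, marked minima and unmarked maxima are rising, while unmarked minima and marked maxima are falling. By Remark~\ref{rem:glue}, successive moves then fit together with no critical points between them. This requirement also gives the assertions about convexity.

A fold not involved in a move is made to drift in its required direction by adding a bump function that is constant near the fold. Since there are finitely many moves, the supports and sizes of these drifts can be taken so small that they do not interfere with later moves.

To raise $I$, use the linear homotopy. Then $\bdry g/\bdry y>0$ over $I$, so the requirement holds and there is no critical point. Lowering is similar. To mark or unmark a fold, reverse its drift. Near a minimum we then have $g=x^2+\beta(y)$, where $\beta$ has a single non-degenerate critical point. It is a minimum of $\beta$ if the fold is being marked and a maximum if the fold is being unmarked. The case of a maximum is symmetric. So marking creates one local extremum of $g$, and unmarking creates one saddle.

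Pull $g$ back to $Z$, and perturb each critical circle, of index $i$ say, into two critical points of indices $i$ and $i+1$. A saddle contributes $2$ to the handle index and a local extremum contributes $0$.
\end{proof}

\begin{lemma}\label{lem:free}
Each of the following, and each of their upside down versions, can be done at no cost.
\begin{enumerate}[\upshape(a)]
\item Straighten a profile that has no marked maximum.
\item Given an arc with both ends at height $t$, with interior below $t$, and with no marked maximum, replace it by an arc whose only fold is a marked minimum arbitrarily close to height $t$.
\item Given an arc that rises from height $t$ to a maximum, falls to an unmarked minimum higher than $t$, and rises again, remove these two folds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), mark all the minima and raise $C$ to a sufficiently high affine map of the same degree. For (b), mark the minima of the arc and raise it. For (c), mark the maximum and lower the arc to an increasing one; this is possible since its interior is higher than $t$.
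\end{proof}

\subsection{Reeb graphs}
In this subsection $X$ is connected, $f\colon X\to S^1$ is a Morse map, and all the tori of $\bdry X$ are folded. After a small perturbation, the critical points and the folds have distinct values. Fix a union $\calT$ of components of $\bdry X$, possibly empty. Let $\calC$ be the union of their profile circles, and {\em mark the folds that are convex for $X$}.

\begin{definition}[{\em Reeb graph}]
The {\em Reeb graph} $\Gamma$ is the space of components of level sets of $f$. Its vertices are the components containing a critical point or a fold. Any other point $p\in\Gamma$ corresponds to a connected, properly embedded surface $F_p$. We say $F_p$, and the edge containing $p$, are {\em spherical} if $F_p$ has genus zero and $\bdry F_p\subset\calT$. The {\em core} of $\Gamma$ is the largest subgraph with no vertex of valence less than two. It is empty exactly when $\Gamma$ is a tree.
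\end{definition}

We use the same symbol for a subset of $\Gamma$ and its preimage in $X$. At a local extremum a sphere appears or disappears, and at a convex fold an annulus does. These are the vertices of valence one. At any other vertex, the level surface on one side is obtained from that on the other by compressing along a curve (at a point of index $1$ or $2$) or by cutting along a curve (at a concave fold). The valence is three if this curve separates and two if it does not.

At a trivalent vertex, the edge which is alone on its side is the {\em trunk}, and the other two are the {\em branches}. If the vertex is a critical point, it has index $1$ when the branches are below it and index $2$ when they are above it. The natural map $\calC\to\Gamma$ turns around only at folds. So each passage of $\calC$ through a trivalent vertex runs between the trunk and a branch, except that if the vertex is a fold of $\calT$ then exactly one passage runs from branch to branch.

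Going upward, the Euler characteristic of the level changes by $2(-1)^i$ at a critical point of index $i$, and does not change at a fold. Summing over all vertices gives
\begin{equation}\label{eq:half}
j_1(X)=j_2(X)=\tfrac12 j(X).
\end{equation}
Now let $p$ be a point of an edge that separates $\Gamma$. Its {\em lower side} $Y^-$ and {\em upper side} $Y^+$ are the components of $\Gamma-p$ containing the points just below and just above $p$. Summing over their vertices gives
\begin{equation}\label{eq:sides}
j_1(Y^-)=j_2(Y^-)-\tfrac12\chi(F_p),\qquad j_2(Y^+)=j_1(Y^+)-\tfrac12\chi(F_p).
\end{equation}
The separating surface $F_p$ meets each torus of $\bdry X$ in an even number of curves. Let $2r(p)$ be the number of these curves on $\calT$, so that the part of $\calC$ on either side of $p$ consists of $r(p)$ arcs and some whole circles. Then
\begin{equation}\label{eq:r}
r(p)\leq 1-\tfrac12\chi(F_p),\qquad\text{and}\qquad r(p)\leq-\tfrac12\chi(F_p)\ \text{ if $F_p$ is not spherical.}
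\end{equation}

\begin{definition}[{\em Pruning}]
To {\em prune} a side $Y$ of a separating point $p$ is to perform moves on the part of $\calC$ over $Y$ which straighten each of its whole circles and leave each of its arcs with a single fold. This fold is to be marked and as close as we wish to the height of the ends of the arc. It is a minimum if $Y=Y^-$ and a maximum if $Y=Y^+$.
\end{definition}

The moves change the profiles only. The manifold $X$, the graph $\Gamma$, and the map $\calC\to\Gamma$ by which we name parts of $\calC$ are always the original ones. For a vertex $v$, set $\delta(v)=1$ if $v$ is a critical point and $\delta(v)=0$ if it is a fold.

\begin{lemma}\label{lem:branch}
Let $p$ be a separating point on a branch at a trivalent vertex $v$, and suppose the side of $p$ away from $v$ has been pruned. Then the $r(p)$ resulting folds can all be unmarked or removed, at total cost at most $\delta(v)-\frac12\chi(F_p)$, without creating any fold or leaving any new mark.
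\end{lemma}

\begin{proof}
If $v$ is a critical point, unmark them all and use \eqref{eq:r}. If $v$ is a fold on $\bdry X-\calT$, then $F_p$ has a boundary curve on that torus and is not spherical. Again unmark them all and use \eqref{eq:r}.

Suppose $v$ is a fold on $\calT$, say with the branches above it. Then it is an unmarked minimum, and it is adjacent in $\calC$ to one of the $r(p)$ maxima. On the other side of this maximum, $\calC$ descends through $v$ into the trunk, and so drops below the height of $v$. Lemma~\ref{lem:free}(c) removes this pair of folds. Unmarking the other maxima costs $r(p)-1\leq-\frac12\chi(F_p)$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $Y$ be a side of a separating point $p$, and suppose $Y$ is a tree. Then $Y$ can be pruned at cost at most $j_2(Y)$ if it is the lower side, and at most $j_1(Y)$ if it is the upper side.
\end{lemma}

\begin{proof}
We prove both statements together by induction on the number of vertices of $Y$. By symmetry assume $Y$ is the lower side. As $Y$ is a tree, $f$ lifts to a real height function on it. Let $v$ be the lower end of the edge containing $p$. It is not a critical point of index $3$, so $j_2(v)\geq0$. On each other edge at $v$ choose a point very close to $v$, and by induction prune the side of that point away from $v$.

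If all these other edges go down from $v$, or if there are none, then the cost so far is at most $j_2(Y)-j_2(v)\leq j_2(Y)$.

Otherwise $v$ is trivalent, its branches are above it, and one of them contains $p$. Let $p'$ be the point chosen on the other branch, let $Y'$ be its upper side, and let $Y''$ be the pruned side on the trunk. Apply Lemma~\ref{lem:branch} to the maxima coming from $Y'$. Here $\delta(v)=j_2(v)$, so by \eqref{eq:sides} the cost so far is at most
\[j_2(Y'')+j_1(Y')-\tfrac12\chi(F_{p'})+\delta(v)=j_2(Y'')+j_2(Y')+j_2(v)=j_2(Y).\]

In both cases no marked maximum remains over $Y$. (If $v$ is itself a marked fold, it is a minimum since an edge leaves it upward.) Moreover all the remaining folds are near the height of $v$, and hence lower than $p$. Parts (a) and (b) of Lemma~\ref{lem:free} finish the pruning at no further cost.
\end{proof}

\begin{proposition}\label{prop:count}
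Suppose $\Gamma$ is not a tree, and no trivalent vertex has a spherical trunk and both branches in the core. Then all the profiles of $\calT$ can be straightened at total cost at most $\frac12j(X)$.
\end{proposition}

\begin{proof}
The graph $\Gamma$ consists of its core and some trees, each joined by one edge to a trivalent vertex of the core. Consider such an edge at a core vertex $v$. Choose a point $p$ on it, and prune the side $Y$ of $p$ away from $v$ by Lemma~\ref{lem:tree}.

If the edge goes up from $v$, this costs at most $j_1(Y)$ and leaves no marked minimum over $Y$.

If the edge goes down from $v$, this costs at most $j_2(Y)$ and leaves $r(p)$ marked minima. When the edge is the trunk at $v$, it is not spherical by hypothesis, so unmarking these minima costs at most $-\frac12\chi(F_p)$ by \eqref{eq:r}. When it is a branch, $\delta(v)=j_1(v)$, and Lemma~\ref{lem:branch} disposes of them at cost at most $j_1(v)-\frac12\chi(F_p)$.

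No core vertex has valence one. Hence each has $j_1(v)\geq0$, and none is a marked fold. By \eqref{eq:sides} we have spent at most $j_1(Y)+j_1(v)$ on the tree at $v$ in every case, and so at most $j_1(X)$ altogether. No marked minimum remains, so Lemma~\ref{lem:free}(a), upside down, straightens the remaining profiles for free. Now use \eqref{eq:half}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:winding}}\label{sec:proofs}

Let $P=k\cup c_1\cup\dots\cup c_n$ have non-zero wrapping numbers, and let $K=P(K_1,\dots,K_n)$. If some $K_i$ is trivial, deleting $c_i$ affects neither the hypothesis nor the conclusion of Theorem~\ref{thm:main}. So we assume every $K_i$ is non-trivial. Write
\[E(K)=X\cup E_1\cup\dots\cup E_n,\]
where $X$ is the exterior of the link $P$, $E_i=E(K_i)$, and $T_i=\bdry E_i=\bdry\nbhd(c_i)$.

A compressing disk for $T_i$ in the exterior of $k\cup c_i$ would be bounded by a longitude of $c_i$, so the wrapping condition says there is none. In particular each $T_i$ is incompressible in $E(K)$. Proposition~\ref{prop:folded} gives a regular Morse map $f$ on $E(K)$ for which every $T_i$ is folded and
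\begin{equation}\label{eq:total}
\MN(K)=j(X)+j(E_1)+\dots+j(E_n).
\end{equation}
We perturb $f$ so that its critical points and folds have distinct values. Call $T_i$ {\em longitudinal} if its slope is the longitude of $K_i$, which is the meridian of $c_i$. We apply \S\ref{sec:straighten} to each side of the tori in turn.

\begin{lemma}\label{lem:patternside}
Mark the folds that are convex for $X$. Then the profiles of the longitudinal tori can be straightened at total cost at most $\frac12j(X)$.
\end{lemma}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:count}, with $\calT$ the union of the longitudinal tori. The Reeb graph $\Gamma$ of $f|_X$ is not a tree, since $f|_X$ factors through it and is not null-homotopic.

View $X$ in the copy of $S^3$ containing the link $P$. A level surface $F_p$ with $\bdry F_p\subset\calT$ caps off with meridian disks to a closed surface in $S^3$, and therefore separates $X$. If $F_p$ is spherical, this closed surface is a sphere missing $k$ and missing each $c_i$ for which $T_i$ is not longitudinal. Let $B$ be the ball it bounds on the side away from $k$. No such $c_i$ lies in $B$, since otherwise it would bound a disk missing $k$. So every level surface in $B\cap X$ has its boundary in $\calT$ and separates $X$. The corresponding side of $p$ is then a tree. We conclude that no spherical edge lies in the core.

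Now let $v$ be a trivalent vertex with spherical trunk. If $v$ is a critical point or a fold on $\calT$, then its branches are spherical, so they are not in the core. Since $\bdry\nbhd(k)$ has no folds, the only other possibility is that $v$ is a fold on a torus $T_i$ that is not longitudinal. Then the surface of either branch is planar, with one boundary curve on $T_i$ and all others on $\calT$. Capping off the others gives a compressing disk for $T_i$ in the exterior of $k\cup c_i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:companionside}
Mark the folds of $T_i$ that are convex for $E_i$. Then one of the following holds.
\begin{enumerate}[\upshape(1)]
\item The profile of $T_i$ can be straightened at cost at most $\frac12j(E_i)$.
\item We have $w_i=0$, the slope of $T_i$ meets the longitude of $K_i$ once, and at cost at most $\frac12j(E_i)$ the profile can be changed to have exactly two folds, both marked.
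\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Reeb graph of $f|_{E_i}$, and take $\calT=T_i$. Since $H_1(E_i)\cong\Z$ surjects onto $H_1(\Gamma)$, either $\Gamma$ is a tree or its core is a circle.

Suppose the core is a circle. The level surfaces along it are non-separating, so their boundary curves are longitudes. None is planar, because $0$--surgery on a non-trivial knot is irreducible \cite[Corollary 8.3]{Gabai-III}. The branches at a spherical trunk are planar, so Proposition~\ref{prop:count} gives (1).

Suppose $\Gamma$ is a tree. Then $f|_{E_i}$ is null-homotopic, so $w_i=0$. For any point $p$ of an edge, Lemma~\ref{lem:tree} prunes both sides of $p$. By \eqref{eq:half} and \eqref{eq:sides} this costs at most
\[j_2(Y^-)+j_1(Y^+)=\tfrac12j(E_i)+\tfrac12\chi(F_p).\]
If $r(p)=0$ the profile has been straightened. Otherwise it has $r(p)$ minima and $r(p)$ maxima, all marked. If we can choose $F_p$ to have positive genus, then by \eqref{eq:r} we can afford to unmark all the maxima, and Lemma~\ref{lem:free}(a) gives (1).

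There remains the case that $\Gamma$ is a tree and every $F_p$ is planar. Choose $p$ with $r(p)\geq1$, and give the maxima distinct heights. By \eqref{eq:r} we can afford to unmark all of them but the highest. Applying Lemma~\ref{lem:free}(b) outside a small neighborhood of the highest leaves two marked folds.

Finally we identify the slope in this case. There are no vertices of valence two, since the genus changes across them. So the preimage of a neighborhood of a vertex is a ball, or deformation retracts to a planar level surface, possibly with a disk attached. Its first homology is therefore generated by level curves of $T_i$. These pieces are glued along connected surfaces in the pattern of a tree, so the slope of $T_i$ generates $H_1(E_i)$. Hence it meets the longitude once, and (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show $\sum_i\MN(K_i)\leq\MN(K)$. If $T_i$ is not longitudinal, then $\MN(K_i)\leq j(E_i)$ by Lemma~\ref{lem:perturb}; set $s_i=0$.

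If $T_i$ is longitudinal, let $s_i$ be the cost spent on its profile in Lemma~\ref{lem:patternside}, and let $Z_i$ be the collar given by Lemma~\ref{lem:collar}. A fold of $T_i$ is convex for $Z_i$ exactly when it is convex for $X$. So by Remark~\ref{rem:glue} we may attach $Z_i$ to $E_i$ in place of $X$. This gives a Morse map on $E_i\cup Z_i\cong E(K_i)$ of handle index $j(E_i)+2s_i$, which is either regular or constant on the boundary. By Lemma~\ref{lem:extrema} or Lemma~\ref{lem:perturb}, $\MN(K_i)\leq j(E_i)+2s_i$. Summing and using \eqref{eq:total},
\[\sum_i\MN(K_i)\leq\sum_i j(E_i)+2\sum_i s_i\leq\sum_i j(E_i)+j(X)=\MN(K).\]

\medskip
To show $\MN(k)\leq\MN(K)$, we extend $f|_X$ over each solid torus $\nbhd(c_i)$ with handle index at most $j(E_i)$. Attach to $X$, in place of $E_i$, the collar given by Lemmas~\ref{lem:companionside} and \ref{lem:collar}. Its handle index is at most $j(E_i)$. It remains to fill in a solid torus, whose meridian is the longitude of $K_i$, with handle index zero.

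Suppose Lemma~\ref{lem:companionside}(1) holds. If $w_i\neq0$, then the map is a submersion on the new boundary torus and its level curves are longitudes of $K_i$. Extend it to be constant on meridian disks. If $w_i=0$, then the map is constant on the new boundary torus. Extend it radially with a single circle of maxima or of minima, according to the sign of the normal derivative. This circle perturbs into two critical points of total handle index zero.

Suppose Lemma~\ref{lem:companionside}(2) holds. Then we may choose the product structure $T_i=S^1\times C$ so that the circles $\{s\}\times C$ are longitudes of $K_i$. A profile with two marked folds lifts to $\R$ and extends over a disk $D$ as a height function with no critical points and both folds convex. Pull this function back to $S^1\times D$.

We obtain a regular Morse map on $E(k)$ whose handle index is at most $\MN(K)$ by \eqref{eq:total}. Lemma~\ref{lem:extrema} completes the proof.
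\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:winding}]
Non-zero winding numbers imply non-zero wrapping numbers, so $\sum_i\MN(K_i)\leq\MN(K)$ by Theorem~\ref{thm:main}. Since $w_i\neq0$, Lemma~\ref{lem:companionside}(1) holds for every $i$. Attach the corresponding collars to $X$ as above, but do not fill in the solid tori. This gives a regular Morse map on the exterior of $P$, in the class $\operatorname{lk}(\,\cdot\,,k)$, with handle index at most $\MN(K)$. By Lemma~\ref{lem:extrema}, $\MN(P)\leq\MN(K)$.

For the upper bound, cf.\ \cite[Lemma 4.2]{Baker}, take regular Morse maps $f_P$ on $X$ and $f_i$ on $E_i$ realizing $\MN(P)$ and $\MN(K_i)$. With a suitable sign, $f_P$ and $\pm w_if_i$ restrict to homotopic submersions $T_i\to S^1$. These are isotopic, so the maps glue to a regular Morse map on $E(K)$ with no further critical points.
\end{proof}

\section{Examples and the proof of Theorem~\ref{thm:sharp}}\label{sec:examples}

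We construct a knot $k$ whose failure to fiber is concentrated in an unknotted solid torus, and then replace that solid torus by the exterior of the companion.

\begin{proposition}\label{prop:example}
For each $n\geq1$ there is a pattern $P_n=k_n\cup c$ with non-zero wrapping number such that $\MN(k_n)=2(n-1)$ and, for every knot $K$ of bridge number $\beta$,
\[\MN(P_n(K))\leq2\max\{n-1,\beta-1\}.\]
\end{proposition}

Write $h(R)$ for the handle number of a connected Seifert surface $R$, normalized as in \cite{Baker}. It is the least total number of $1$-- and $2$--handles in a Heegaard splitting of the complementary sutured manifold. It vanishes for fiber surfaces and satisfies $\MN(\bdry R)\leq h(R)$. We use three known results.
\begin{itemize}
\item A Murasugi sum of $R$ and $R'$ has handle number at most $h(R)+h(R')$ \cite{Goda}.
\item A Murasugi sum of incompressible Seifert surfaces is incompressible \cite{Gabai-Murasugi}.
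\item The Novikov inequality: $\MN(k)$ is at least twice the minimal number of generators of the Alexander module of $k$ tensored with $\Z((t))$ \cite{PRW}.
\end{itemize}

\subsection{The pattern}
Let $J\cup c$ be the Whitehead link. It is a fibered link, and the classes that are positive on both meridians form the cone over one open face of its Thurston norm ball. So by \cite{Thurston} its exterior has a fibration over $S^1$ of degree $1$ on the meridian of $J$ and degree $n$ on the meridian of $c$. The fiber is connected. Since the linking number is zero, it is bounded by one longitude of $J$ and $n$ longitudes $\eta_1,\dots,\eta_n$ of $c$.

Write $\nbhd(c)=S^1\times\{\zeta\in\mathbb{C}:|\zeta|\leq1\}$, where the circles $S^1\times\{\zeta\}$ are longitudes, and let
\[L=J\cup\big(S^1\times\{\zeta^n=\tfrac12\}\big).\]
After an isotopy, the fibration extends over $\nbhd(c)-L$ by $f=\frac1{2\pi}\arg(\zeta^n-\frac12)$. This map has no critical points away from $c$. Its level $0$ is a Seifert surface $R_0$ for $L$, obtained from the fiber by adding a collar to each $\eta_i$.

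For small $\epsilon$, the solid torus $V=S^1\times\{|\zeta|\leq\epsilon\}$ misses $R_0$. Its boundary is folded along longitudes of $c$. There are $n$ minima at a common height just below $\frac12$ and $n$ maxima at a common height just above $\frac12$, and all are convex for $V$.

Let $F$ be the standard Seifert surface of the $(3,3,3,-1)$ pretzel link, made of two disks and four twisted bands. It is a Murasugi sum of three Hopf bands, hence a fiber surface; see \cite[Theorem 6.7]{Gabai-fibred}. The cocore $\alpha$ of the last band joins the two components of $\bdry F$. Cutting $F$ along $\alpha$ gives the genus one Seifert surface of the $(3,3,3)$ pretzel knot, whose Alexander polynomial is
\[d(t)=7t^2-13t+7.\]

Choose disjoint arcs $\alpha_1,\dots,\alpha_n$ in $R_0$ joining $J$ to the $n$ other components of $L$. For each $i$, plumb a copy of $F$ onto the positive side of $R_0$, identifying a neighborhood of $\alpha$ crosswise with a neighborhood of $\alpha_i$. Do this in disjoint thin balls that miss $V$. Each plumbing joins two boundary components into one, so the resulting surface $R$ is bounded by a knot $k_n$. Set $P_n=k_n\cup c$.

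\subsection{The estimates}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
{\em Wrapping number.} The fiber is $\pi_1$--injective in the Whitehead link exterior, which is $\pi_1$--injective in the exterior of $L$. So $R_0$ is incompressible, and hence so is $R$. In the complement of $k_n$, the curve $c$ is isotopic to the negative push-off of $\eta_1$, and $\eta_1$ is non-zero in $H_1(R)$. Thus $c$ is not null-homotopic in $S^3-k_n$.

\medskip
{\em Upper bound.} Let $g=\max\{\beta-n,0\}$. Perturbing a minimal bridge sphere for $K$, or tubing it $g$ times along $K$, puts $K$ in $n$--bridge position with respect to a Heegaard surface of genus $g$. This surface cuts $E(K)$ into two pieces, each obtained from collars of $n$ meridional annuli by attaching $n-1+g$ one-handles; cf.\ \cite[Lemma 3.4]{BMG-guts}. Regard each of these collars as a circle times a half-disk, with a height function having one convex fold. We get a Morse map on $E(K)$, with values near $\frac12$, having $n-1+g$ critical points of index $1$ followed by $n-1+g$ of index $2$. Its boundary is folded along meridians, with $n$ minima and $n$ maxima, all convex.

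We may match this profile with that of $\bdry V$ and, by Remark~\ref{rem:glue}, put $E(K)$ in place of $V$. This is the replacement that defines $P_n(K)$. In the new copy of $S^3$, the surface $R_0$ is still the level $0$, so it has handle number at most $2(n-1+g)$. The Seifert surface $R$ of $P_n(K)$ is still obtained from $R_0$ by plumbing on fiber surfaces. Therefore $\MN(P_n(K))\leq 2(n-1+g)$, as claimed. Taking $K$ to be the unknot gives $\MN(k_n)\leq2(n-1)$.

\medskip
{\em Lower bound for $k_n$.} Let $A_0$ and $A_F$ be Seifert matrices of $R_0$ and $F$. Let the column vectors $x_i$ and $y$ record the intersection numbers of the basis curves with $\alpha_i$ and $\alpha$. For suitable orientations of these arcs, $R$ has, up to transposition, the Seifert matrix
\[A=\begin{pmatrix}A_0&x_1y^T&\cdots&x_ny^T\\0&A_F&&0\\ \vdots&&\ddots&\\0&0&&A_F\end{pmatrix}.\]

Let $\tau$ be a root of $d$, and put $B=A_F-\tau A_F^T$. Since $\det A_F=\pm1$ and $\tau$ is not an algebraic integer, $B$ is invertible. Choose the basis of $H_1(F)$ so that $y$ is the last coordinate vector. Deleting the last row and column of $A_F$ leaves a Seifert matrix for $F\cut\alpha$, so Cramer's rule gives
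\[y^TB^{-1}y=\pm d(\tau)/\det B=0.\]

The classes $\eta_i-\eta_1$, $2\leq i\leq n$, are linearly independent in $H_1(R_0)$. They bound annuli in $\nbhd(c)$, while every class in $H_1(R_0)$ is represented outside $\nbhd(c)$. Hence each $v$ in their span satisfies $A_0v=A_0^Tv=0$. Setting $z_i=\tau(x_i^Tv)B^{-1}y$, we find
\[(A-\tau A^T)(v,z_1,\dots,z_n)=0.\]
So if $A$ has size $N$, then $A-\tau A^T$ has rank at most $N-n+1$.

For $n\geq2$, every minor of $A-tA^T$ of size $N-n+2$ is therefore divisible in $\Z[t]$ by the primitive irreducible polynomial $d$, which is not a unit of $\Z((t))$. These minors generate the $(n-2)$nd Fitting ideal of the Alexander module. Hence that module, tensored with $\Z((t))$, cannot be generated by $n-2$ elements. The Novikov inequality gives $\MN(k_n)\geq2(n-1)$, which also holds trivially for $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
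If $a=b=0$, use the connected sum of two trefoils. Otherwise let $P=P_n$ with $n=\frac a2+1$, so that its pattern knot has Morse-Novikov number $a$.

If $b>0$, let $K$ be the connected sum of $\frac b2$ copies of the knot $5_2$. This two-bridge knot is not fibered and has tunnel number one, so $\MN(5_2)=2$ by \cite{Pajitnov}. Then $\MN(K)=b$ by additivity, and $K$ has bridge number at most $\frac b2+1$. If $b=0$, let $K$ be a trefoil, whose bridge number is $2\leq n$.

In either case Proposition~\ref{prop:example} gives $\MN(P(K))\leq\max\{a,b\}$, and Theorem~\ref{thm:main} gives the reverse inequality.
\end{proof}

\begin{thebibliography}{BMG23}

\bibitem[Bak21]{Baker} K.~L. Baker, \emph{The Morse-Novikov number of knots under connected sum and cabling}, J. Topol. \textbf{14} (2021). Numbering as in arXiv:2001.03587.

\bibitem[BMG22]{BMG} K.~L. Baker and F. Manjarrez-Guti\'errez, \emph{Morse-Novikov numbers, tunnel numbers, and handle numbers of sutured manifolds}, arXiv:2209.13124.

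\bibitem[BMG23]{BMG-guts} K.~L. Baker and F. Manjarrez-Guti\'errez, \emph{Handle numbers of guts of sutured manifolds and nearly fibered knots}, arXiv:2305.08928.

\bibitem[CEP26]{CEP} L. Chen, H. Endo, and A. Pajitnov, \emph{Morse-Novikov theory for links}, arXiv:2606.24009.

\bibitem[Gab83]{Gabai-Murasugi} D. Gabai, \emph{The Murasugi sum is a natural geometric operation}, Contemp. Math. \textbf{20} (1983), 131--143.

\bibitem[Gab86]{Gabai-fibred} D. Gabai, \emph{Detecting fibred links in $S^3$}, Comment. Math. Helv. \textbf{61} (1986), 519--555.

\bibitem[Gab87]{Gabai-III} D. Gabai, \emph{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem[God92]{Goda} H. Goda, \emph{Heegaard splitting for sutured manifolds and Murasugi sum}, Osaka J. Math. \textbf{29} (1992), 21--40.

\bibitem[Lau13]{Laudenbach} F. Laudenbach, \emph{A proof of Morse's theorem about the cancellation of critical points}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 483--488.

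\bibitem[Li20]{Li} T. Li, \emph{Heegaard genus, degree-one maps, and amalgamation of $3$-manifolds}, arXiv:2007.14534.

\bibitem[MG11]{MG} F. Manjarrez-Guti\'errez, \emph{Additivity of handle number and Morse-Novikov number of a-small knots}, arXiv:1109.4553.

\bibitem[Paj10]{Pajitnov} A. Pajitnov, \emph{On the tunnel number and the Morse-Novikov number of knots}, Algebr. Geom. Topol. \textbf{10} (2010), 627--635.

\bibitem[PRW02]{PRW} A. Pajitnov, L. Rudolph, and C. Weber, \emph{Morse-Novikov number for knots and links}, St. Petersburg Math. J. \textbf{13} (2002), 417--426.

\bibitem[SS00]{SS} M. Scharlemann and J. Schultens, \emph{Annuli in generalized Heegaard splittings and degeneration of tunnel number}, Math. Ann. \textbf{317} (2000), 783--820. Numbering as in arXiv:math/9903078.

\bibitem[Sch16]{Schirmer} T. Schirmer, \emph{A lower bound on tunnel number degeneration}, Algebr. Geom. Topol. \textbf{16} (2016), 1279--1308.

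\bibitem[Sch00]{Schultens} J. Schultens, \emph{Additivity of tunnel number for small knots}, Comment. Math. Helv. \textbf{75} (2000), 353--367.

\bibitem[Thu86]{Thurston} W.~P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem[Wal68]{Waldhausen} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
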